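# A short homological proof of smooth rigidity for cusp-decomposable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn Phan proved that every isomorphism between the fundamental groups of cusp-decomposable manifolds of dimension at least 3 is induced by a diffeomorphism. We give a short proof. The main step, that an isomorphism preserves the pieces, comes from the fact that a closed hypersurface which is null-homologous mod 2 bounds a compact region. The proof uses no quasi-isometries, JSJ theory or non-splitting theorems.

## 1. Introduction

A *cusp-decomposable manifold* is a connected manifold obtained from truncated finite-volume, negatively curved, locally symmetric manifolds, called *pieces*, by gluing pairs of boundary components with affine diffeomorphisms. The two components of a pair may lie in the same piece. We allow countably many pieces and unglued boundary components, and we do not assume orientability.

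**Theorem A** (Nguyễn Phan [NP, Theorem 1]). *Let $M$ and $M'$ be cusp-decomposable manifolds of dimension at least $3$. Every isomorphism $\phi\colon\pi_1M\to\pi_1M'$ is induced by a diffeomorphism $M\to M'$. Consequently*
$$\operatorname{Diff}(M)/\operatorname{Diff}_0(M)\cong\operatorname{Out}(\pi_1M),$$
*where $\operatorname{Diff}_0(M)$ is the group of diffeomorphisms homotopic to the identity.*

### Previous proofs

Ontaneda [O] proved the theorem for doubles of real hyperbolic manifolds, using CAT(0) geometry. Nguyễn Phan proved the general case in three steps: match the cusp groups, match the pieces, and glue the Mostow isometries. Frigerio, Lafont and Sisto [FLS] proved the analogue for high-dimensional graph manifolds. Their class includes the real hyperbolic case with toric cusps, and we borrow their terms *wall* and *chamber*.

The central difficulty is matching the pieces. I know of the following ways to do it.

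- In [NP], $\phi$ is realized by a quasi-isometry of universal covers. A coarse separation argument, with paths that stay far from a given horosphere, shows that it preserves adjacency of horospheres.
- Kuzmin [K] uses asymptotic cones to show that every quasi-isometry preserves the pieces.
- One can appeal to the uniqueness theory of JSJ decompositions [GL], as suggested in [FLS].
- One can quote Belegradek's theorem [Be, §3] that the group of a piece does not split over a virtually nilpotent subgroup. Its proof improves a hypothetical splitting by a lemma of Bowditch, builds and doubles a topological model, and applies Mayer–Vietoris, separately for amalgams and HNN extensions.

### What is new

The contribution is the proof, and chiefly that of Lemma 2. The boundary of a piece $Y$ is null-homologous in $Y$. The corresponding hypersurface in the cover of $M'$ with group $\phi(\pi_1Y)$ therefore bounds a compact region, and this region supplies the matching piece. Like Belegradek's argument, this rests on the classical fact that a noncompact connected manifold has no mod 2 fundamental class. Here that fact is applied directly to one covering space.

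We keep Nguyễn Phan's three-step outline and prove each step from classical results.

| Step | In [NP] (arXiv numbering) | Here |
|---|---|---|
| Cusp groups | Lemmas 4, 6, 7 and Serre's theorem on nilpotent groups acting on trees | Lemma 1: one centralizer |
| Pieces | Lemma 8: quasi-isometries, convexity and coarse separation | Lemma 2: a null-homologous hypersurface bounds |
| Gluing | Theorem 9: the Gordon–Wilson theorem and a Baker–Campbell–Hausdorff computation | Lemma 3: a lattice determines an automorphism |

Lemma 1 condenses Nguyễn Phan's argument. Lemma 3 is a standard fact about infranilmanifolds, and it extends her straight-line isotopy from isometries to affine maps. Since we work equivariantly in the universal cover, there are no base points or Dehn twists to keep track of.

The proof of Theorem A ends with Section 3. Section 4 is a supplement that derives the other two theorems of [NP] from the same construction.

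## 2. Setting and classical facts

A diffeomorphism between simply connected nilpotent Lie groups is *affine* if it has the form $x\mapsto a\,\alpha(x)$, where the *linear part* $\alpha$ is a Lie group isomorphism. Right translations are affine. We write $b^t=\exp(t\log b)$.

Let $\Gamma\backslash X$ be a complete, noncompact, finite-volume manifold, where $X$ is a negatively curved symmetric space of dimension $n\ge3$. We scale $X$ to have maximal sectional curvature $-1$. A *piece* is the compact manifold obtained by cutting off the cusps along disjoint horospherical cross-sections. Its universal cover is $X$ minus infinitely many disjoint open horoballs. We use four classical facts.

**(F1)** A nontrivial element of $\Gamma$ is either parabolic, and preserves exactly one boundary horosphere, or loxodromic, and preserves none. The centralizer in $\Gamma$ of a loxodromic element is cyclic [BGS].

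**(F2)** A boundary horosphere is a copy of a simply connected nilpotent Lie group $N$ of class at most 2. Its stabilizer $C\le\Gamma$ acts on it freely and cocompactly by affine maps. The left translations in $C$ form a normal subgroup $\Lambda$, which is a cocompact lattice in $N$ [A]. Since $\dim N\ge2$, the group $\Lambda$ is not cyclic.

**(F3)** (Malcev; see [R, Chapter II].) A Lie group automorphism of $N$ that fixes a lattice pointwise is the identity.

**(F4)** (Mostow [M], Prasad [P].) Given two such manifolds and an isomorphism $\Gamma\to\Gamma'$, there is a unique equivariant isometry $X\to X'$.

A map between boundary components is *affine* if its lifts are. The group $N$ is the unipotent radical of the stabilizer of the horosphere's centre. Hence isometries of symmetric spaces are affine on horospheres. Geodesic projection between concentric horospheres commutes with $N$, so it is affine too.

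**Two normalizations.** Neither of the following changes the diffeomorphism type of $M$ or $M'$.

First, stretching along the geodesics that run out of the cusps identifies any two truncations of $\Gamma\backslash X$, affinely on the boundary. We may therefore cut every cusp where its cross-section has volume $\varepsilon$, for a small $\varepsilon$ depending only on the isometry type of $\Gamma\backslash X$. The isometries in (F4) then respect the truncations.

Second, we insert a *tube* $S\times[0,1]$ at each gluing, with both ends attached by affine maps. To each unglued boundary component we attach a tube by one end, and call its other end *free*. The smooth structure across a seam is given by the geodesic collar in the piece and the product collar in the tube.

**The universal cover.** Let $G=\pi_1M$. The components in $\widetilde M$ of the preimages of pieces are *chambers*, and those of the preimages of tubes are *walls*. All pieces and tubes are aspherical, and the attaching maps are $\pi_1$-injective. The basic theory of graphs of spaces [SW] therefore gives the following.

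- The manifold $\widetilde M$ is contractible.
- Each chamber $v$ is the universal cover of a piece, and each wall $e=N\times[0,1]$ is the universal cover of a tube. The deck groups are the stabilizers $G_v$ and $G_e$.
- The bipartite incidence graph of chambers and walls is a tree $T$.

Let $E(v)$ be the set of walls meeting $v$. It is infinite, and $G_e\le G_v$ for every $e\in E(v)$. Distinct chambers share at most one wall.

An element fixing two walls fixes the path between them in $T$, so it fixes a chamber and two of that chamber's walls. By (F1),
$$\text{a nontrivial element of }G\text{ fixes at most one wall.}\tag{1}$$
If $e\notin E(v)$, the path from $v$ to $e$ contains at least two walls. Hence
$$G_v\cap G_e\neq1\quad\Longrightarrow\quad e\in E(v).\tag{2}$$

## 3. Proof of Theorem A

Let $G$ act on $\widetilde M'$ through $\phi$. We must find a $G$-equivariant diffeomorphism $\widetilde M\to\widetilde M'$.

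**Lemma 1 (walls).** *There is a $G$-equivariant bijection $e\mapsto e'$ from the walls of $\widetilde M$ to the walls of $\widetilde M'$.*

*Proof.* We first show that an element $z\ne1$ fixing no wall of $\widetilde M'$ has cyclic centralizer. If $z$ fixes a vertex of the tree $T'$, its fixed subtree is a single chamber $w$. The centralizer then lies in $G_w$ and is cyclic by (F1). Otherwise $z$ translates along a unique axis in $T'$. Its centralizer acts on this axis by translations, faithfully by (1), and so is cyclic.

Now let $e$ be a wall of $\widetilde M$. Let $\Lambda\trianglelefteq G_e$ be the noncyclic nilpotent group in (F2), and choose $z\ne1$ in its centre. Then $z$ fixes a wall $e'$ of $\widetilde M'$, which is unique by (1). Since $\Lambda$ centralizes and contains $z$, it fixes $e'$ and no other wall. Since $G_e$ normalizes $\Lambda$, we get $G_e\le G_{e'}$.

By symmetry, $G_{e'}\le G_{e''}$ for some wall $e''$ of $\widetilde M$, and (1) forces $e''=e$. Thus $G_e=G_{e'}$. Walls are determined by their stabilizers, so $e\mapsto e'$ is an equivariant bijection. ∎

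The tubes covered by $e$ and $e'$ have closed aspherical cross-sections with the same fundamental group. Hence $M$ and $M'$ have the same dimension $n$. We use Lemma 1 to identify the two $G$-sets of walls.

**Lemma 2 (chambers).** *There is a $G$-equivariant bijection $v\mapsto v'$ from the chambers of $\widetilde M$ to the chambers of $\widetilde M'$ such that $E(v')=E(v)$.*

*Proof.* All homology has $\mathbb Z/2$ coefficients. Fix $v$ and put $\Gamma=G_v$. The manifolds $Q=\Gamma\backslash\widetilde M$ and $Q'=\Gamma\backslash\widetilde M'$ are both $K(\Gamma,1)$ spaces, so
$$H_{n-1}(Q)=H_{n-1}(\Gamma)=H_{n-1}(Q').$$
Let $e_1,\dots,e_k$ represent the $\Gamma$-orbits in $E(v)$. Since $G_{e_i}\le\Gamma$, these walls project to disjoint compact tubes in $Q$, and likewise in $Q'$. Let $S_i\subset Q$ and $S_i'\subset Q'$ be the middle cross-sections of these tubes. Both $[S_i]$ and $[S_i']$ are the image in $H_{n-1}(\Gamma)$ of the generator of $H_{n-1}(G_{e_i})=\mathbb Z/2$. The $S_i$ are parallel to the boundary components of the compact piece $\Gamma\backslash v$. Therefore
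$$\sum_i[S_i']=\sum_i[S_i]=0.$$

Triangulate $Q'$ with $\Sigma=\bigcup_iS_i'$ as a subcomplex. Then $\Sigma=\partial R$ for a finite, nonempty set $R$ of $n$-simplices. This equation says that $R$ continues across each of its codimension-one faces outside $\Sigma$. So $R$ is a compact union of closures of components of $Q'\setminus\Sigma$, and it misses $\partial Q'$. In particular, $R$ contains the image of an entire chamber $w$ of $\widetilde M'$.

That image, $(\Gamma\cap G_w)\backslash w$, is closed in $Q'$ and hence compact. Thus $\Gamma\cap G_w$ has finite index in $G_w$. For each $e\in E(w)$, the infinite group $G_e\le G_w$ therefore meets $\Gamma$ nontrivially. By (2), $E(w)\subseteq E(v)$.

By symmetry there is a chamber $u$ of $\widetilde M$ with $E(u)\subseteq E(w)\subseteq E(v)$. Distinct chambers share at most one wall, so $u=v$ and $E(w)=E(v)$. Put $v'=w$. Chambers are determined by their sets of walls, so $v\mapsto v'$ is an equivariant bijection. ∎

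**Lemma 3 (tubes).** *Let $e=N\times[0,1]$ and $e'=N'\times[0,1]$. If $f_0,f_1\colon N\to N'$ are $G_e$-equivariant affine diffeomorphisms, then $f_1(x)=f_0(xb)$ for a constant $b\in N$. Moreover, all the diffeomorphisms $f_t(x)=f_0(xb^t)$ are $G_e$-equivariant.*

*Proof.* The affine map $h=f_0^{-1}f_1$ commutes with $G_e$. Put $b=h(1)$. Then $x\mapsto h(x)b^{-1}$ is an automorphism of $N$. It fixes each $\lambda\in\Lambda$, because $h(\lambda)=\lambda h(1)$. By (F3), $h(x)=xb$.

An element $x\mapsto a\,\alpha(x)$ of $G_e$ commutes with right multiplication by $b$ exactly when $\alpha(b)=b$. This condition implies $\alpha(b^t)=b^t$ for all $t$. ∎

**Proof of Theorem A.** By Lemma 2, $G_v=G_{v'}$ for each chamber $v$. So (F4) gives a $G_v$-equivariant isometry $F_v\colon v\to v'$. Uniqueness gives $F_{gv}=gF_vg^{-1}$. The maps $F_v$ therefore define a $G$-equivariant map $F$ on the union of the chambers. For $e\in E(v)$, it sends the horosphere $v\cap e$ to $v'\cap e'$, since these are the only boundary horospheres of $v$ and $v'$ preserved by $G_e$.

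Choose one wall $e=N\times[0,1]$ in each $G$-orbit. If both ends of $e$ are attached, $F$ maps them to the two ends of $e'=N'\times[0,1]$ by $G_e$-equivariant affine diffeomorphisms $f_0$ and $f_1$. Here we orient the interval of $e'$ to match that of $e$. If $e$ has a free end, then so does $e'$ by Lemma 2, and we use the map on the attached end as both $f_0$ and $f_1$.

Fix a smooth function $\theta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Using Lemma 3, define $F$ on $e$ by
$$F(x,t)=\bigl(f_{\theta(t)}(x),\,t\bigr).$$
This is a $G_e$-equivariant diffeomorphism $e\to e'$, so it extends equivariantly to the orbit of $e$.

The resulting equivariant bijection $F\colon\widetilde M\to\widetilde M'$ is a diffeomorphism on every chamber and wall. Near every seam it is a product map in collar coordinates. Hence it is a diffeomorphism, and it descends to a diffeomorphism $M\to M'$ inducing $\phi$.

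In particular, $\operatorname{Diff}(M)\to\operatorname{Out}(\pi_1M)$ is onto. Its kernel is $\operatorname{Diff}_0(M)$ because $M$ is aspherical. ∎

## 4. Supplement: the outer automorphism group

**Theorem B** ([NP, Theorems 2 and 3]). *Let $M$ be cusp-decomposable of dimension at least $3$, with finitely many pieces, and let $G=\pi_1M$.*

1. *There is an exact sequence $1\to\mathcal T\to\operatorname{Out}(G)\to\mathcal A\to1$. Here $\mathcal A$ is a finite group of isometries of the disjoint union of the pieces. The group $\mathcal T$ of twists is isomorphic to $\bigoplus_S Z(\pi_1S)$, the sum being over the tubes with both ends attached. Thus $\operatorname{Out}(G)$ is infinite exactly when one of these centres is nontrivial.*
2. *The map $\operatorname{Diff}(M)\to\operatorname{Out}(G)$ has a homomorphic section. If $\operatorname{Out}(G)$ is finite, it is realized by isometries of some Riemannian metric.*

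*Proof.* The elements $b$ in Lemma 3 need not be central, so composing two of our interpolations may introduce a quadratic term. We allow for this term from the start.

Choose $\theta$ with $\theta(1-t)=1-\theta(t)$. Let $D$ be the set of diffeomorphisms of $M$ that permute the pieces by isometries and carry each tube to a tube by a map with a lift of the form
$$(x,t)\longmapsto\Bigl(A\bigl(x\,b^{\theta}c^{\theta(1-\theta)}\bigr),\ t\text{ or }1-t\Bigr),\qquad\theta=\theta(t).$$
Here $A$ is affine, $b\in N$, and $c$ is central in $N$. On tubes with a free end we require $b=c=1$. Call an element of $D$ *straight* if $c=1$ on every tube.

The set $D$ is a group. This follows from the identities $A(xy)=A(x)\alpha(y)$, where $\alpha$ is the linear part of $A$, and $b^{1-\theta}=b^{-\theta}b$, together with the class 2 identity
$$b_1^\theta b_2^\theta=(b_1b_2)^\theta c^{\theta(1-\theta)},\qquad c=\exp\bigl(-\tfrac12[\log b_1,\log b_2]\bigr).\tag{3}$$

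Section 3 realizes each outer class $[\phi]$ by a straight element. Conversely, a $\phi$-equivariant lift of an element of $D$ must send $e$ to $e'$ by (1), and hence $v$ to $v'$. On each chamber it is the isometry of (F4). Its values on the ends of each wall then determine $A$ and $b$. We draw three conclusions.

- Each outer class has exactly one straight representative.
- Restriction to the pieces defines a homomorphism from $\operatorname{Out}(G)$ to the finite isometry group of their disjoint union. Let $\mathcal A$ be its image and $\mathcal T$ its kernel.
- The kernel $V$ of $D\to\operatorname{Out}(G)$ consists of the maps that are the identity on the pieces and have the form $(x,t)\mapsto(xc^{\theta(1-\theta)},t)$ on the tubes. For a tube with both ends attached, $c$ ranges over the central elements of $N$ fixed by all linear parts of $\pi_1S$. So $V$ is a real vector space.

*Part 1.* The straight representative of an element of $\mathcal T$ is the identity on the pieces and on the tubes with a free end. On any other tube it has a lift $(x,t)\mapsto(xb^{\theta},t)$. This lift is the identity at $t=0$, so it commutes with $\pi_1S$. At $t=1$ it is a deck transformation, and hence an element of $Z(\pi_1S)$.

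Conversely, by Lemma 3 each $z\in Z(\pi_1S)$ is right multiplication by some $b$, and the same formula defines a diffeomorphism of $M$, the *twist* along $z$. Commuting elements of $N$ have commuting logarithms. By (3), the products of twists therefore form a subgroup of straight elements of $D$, isomorphic to $\bigoplus_SZ(\pi_1S)$. This subgroup maps isomorphically onto $\mathcal T$. The last assertion of Part 1 holds because each $\pi_1S$ is torsion-free.

*Part 2.* We have just split the extension
$$1\to V\to D\to\operatorname{Out}(G)\to1$$
over the finite-index subgroup $\mathcal T$. By the transfer, its class in $H^2(\operatorname{Out}(G);V)$ is annihilated by the index $|\mathcal A|$; see [Br, III.10 and IV.3]. Multiplication by $|\mathcal A|$ is an automorphism of $V$, so the class vanishes and the extension splits. If $\operatorname{Out}(G)$ is finite, average any Riemannian metric over the image of the section. ∎
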